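\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][]{\par\medskip\noindent{\sc Proof#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\env}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title{Critical decomposable branching processes in a random environment:
a hierarchy of iterated logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
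\maketitle

\begin{abstract}
We find the rate of decay of the survival probability for every critical
branching process with triangular mean matrices in a uniformly elliptic
i.i.d.\ environment. It is $(\log_r n)^{-\theta+o(1)}$, where $\log_r$ is
the $r$-fold iterated logarithm and $r,\theta$ are given explicitly. All
integers $r\ge0$ and all $\theta\in(0,1]$ occur. For strongly critical
processes we obtain exact asymptotics and Yaglom type limit theorems.
\end{abstract}

\section{Introduction}

A decomposable branching process describes a population spread over islands
$1,\dots,N$ with one-way migration: the children of a particle living on
island $i$ (a particle of type $i$) settle on the islands $i,\dots,N$. We let
a random environment act on all the islands. It may make the growth rate of
one island fluctuate and leave that of another unchanged. Our aim is to
determine how fast a critical population dies out, whatever the arrangement
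of the islands, and to describe the surviving population.

Let $\mathcal E=(\env_1,\env_2,\dots)$ be independent copies of a random
element $\env$ which prescribes, for each type $i$, the law of the offspring
vector $(\xi_{ii},\dots,\xi_{iN})$. Given $\mathcal E$, particles reproduce
independently, those of generation $n-1$ according to $\env_n$. The
population at time $n$ is $\bZ_n=(Z_{n1},\dots,Z_{nN})$. Unless we say
otherwise, it starts from one particle of type $1$. Put
\[
m_{ij}=\EE[\xi_{ij}|\env],\quad
b_i=\tfrac12\EE[\xi_{ii}(\xi_{ii}-1)|\env],\quad
X_i=\log m_{ii},\quad \sigma_i^2=\operatorname{Var}X_i .
\]
Type $i$ is \emph{subcritical} if $\EE X_i<0$ and \emph{critical} if
$\EE X_i=0$. A critical type is \emph{exposed} (letter $\sR$, for a random
mean) if $\sigma_i>0$, and \emph{sheltered} (letter $\sC$, for a constant
mean) if $m_{ii}=1$ a.s. We work throughout under

\medskip\noindent\textbf{Hypothesis A.} Every type is critical or
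subcritical. There are $c_0>0$ and a nonrandom finite function $\omega$ with
$\omega(x)\to0$ as $x\to\infty$ such that
\begin{itemize}
\item $\EE[\xi_{ij}^2;\xi_{ij}\ge x\,|\,\env]\le\omega(x)$ a.s.\ for all
$i\le j$ and $x\ge0$;
\item $m_{ii}\ge c_0$ a.s.\ for all $i$, and $b_i\ge c_0$ a.s.\ for
sheltered $i$;
\item for $i<j$, either $m_{ij}=0$ a.s.\ or $m_{ij}\ge c_0$ a.s. In the
second case we write $i\to j$.
\end{itemize}
The dependence between the islands is arbitrary. The process is a
\emph{chain} if $1\to2\to\dots\to N$, and a \emph{simple} chain if there are
no other arrows. A chain of critical types is called \emph{strongly
critical}; its types spell a word in $\sR$ and $\sC$.

In a constant environment Foster and Ney \cite{FN,FN2} showed that $\sC^N$
survives to time $n$ with probability of order $n^{-2^{1-N}}$. For $\sR$ the
order is $n^{-1/2}$ \cite{Ko,GK,AGKV}, as it is for nondegenerate
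indecomposable multitype processes \cite{LPP,VD}. The published results that
we know on one-way migration in an i.i.d.\ environment let the environment
act on the first type only. Vatutin, Dyakonova, Jagers and Sagitov
\cite{VDJS} found the order $1/\log n$ for $\sR\sC$. They also treated a
subcritical type followed by a sheltered one (see also \cite{Dy}). Vatutin and
Liu \cite{VL}, whose paper is our starting point, obtained the asymptotics
$2^{\ell-1}K_0/\log n$ for $\sR\sC^\ell$ and, for $\ell\le2$, the limit law of
the population given $\bZ_n\ne\mathbf0$. These authors allow unbounded $X_1$,
which Hypothesis A does not.

We show that powers of $n$ and of $\log n$ are the first two levels of an
infinite hierarchy. By Theorem \ref{T_main}, every critical process satisfies
\[
\PP(\bZ_n\neq\mathbf0)=(\log_r n)^{-\theta+o(1)},\qquad
\log_0n=n,\quad\log_{j+1}n=\log\log_jn,
\]
where $r$ is the largest number of times that a line of descent can pass from
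exposed to sheltered types. Subcritical types, which do not affect the
exponent in a constant environment, make $\theta$ vary continuously. For
strongly critical processes we find exact asymptotics (Theorem \ref{T_exact})
and conditional limit laws (Theorem \ref{T_yaglom}). For example, two
sheltered islands and two exposed islands with independent $X_i$ give the
following orders, depending on their arrangement:
\[
\sC\sC\sR\sR:\ \frac{(\log n)^2}{\sqrt n},\quad
\sC\sR\sC\sR:\ \frac1{\log n},\quad
\sR\sR\sC\sC:\ \frac{\log\log n}{\log n},\quad
\sR\sC\sR\sC:\ \frac1{\log\log n}.
\]
The mechanism is as follows. An exposed type that receives migrants for a
time $t$ produces about $e^{\sqrt t}$ particles, and a sheltered type that
receives $x$ migrants lives for a time about $x$. Each pair $\sR\sC$
therefore exponentiates the lifetime of the population.

Section \ref{S_shelter} contains the estimates for sheltered types. In
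Section \ref{S_general} we show that the logarithms of the population sizes
follow reflected random walks, and prove the general theorem. Section
\ref{S_strong} is devoted to strongly critical processes.

\section{Sheltered types}\label{S_shelter}

We write $\bP,\bE$ for probability and expectation given $\mathcal E$.
Statements about them hold for almost every $\mathcal E$. The letters $c,C$
denote nonrandom positive constants that may change from line to line. By
Hypothesis A, $|X_i|\le C$ and $\PP(\xi_{ij}\ge1|\env)\ge c$ if $j=i$ or
$i\to j$. For sheltered $i$ we also have $\PP(\xi_{ii}\ge2|\env)\ge c$.

\emph{In all lemmas and corollaries the process is a chain.} The first $k$
types form a branching process on their own. Put
\[
U_k(t)=\sum_{i\le k}Z_{ti},\qquad T_k=\min\{t:U_k(t)=0\},\qquad
W_k=\sum_{t\ge0}U_k(t).
\]
Thus $T_0=0$, $T_k\le W_k$ and $\{\bZ_n\ne\mathbf0\}=\{T_N>n\}$. Let
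\[
\Phi_i(\bq)=1-\EE\Big[\prod_{j\ge i}(1-q_j)^{\xi_{ij}}\Big|\env\Big]
\le\sum_{j\ge i}m_{ij}q_j,\qquad\bq\in[0,1]^N.
\]
Since $1-(1-q)^x\le xq-q^2$ for integers $x\ge2$, a sheltered type satisfies
\begin{equation}\label{quad}
\Phi_i(\bq)\le q_i-cq_i^2+\sum_{j>i}m_{ij}q_j .
\end{equation}
Define $\bq(0)=(1,\dots,1)$ and $\bq(n)=\Phi(\bq(n-1))$, with $\Phi$ evaluated
at $\env_n$. Reversing $\env_1,\dots,\env_n$ shows that $q_i(n)$ has the law
of $\bP(\bZ_n\ne\mathbf0)$ for the process started by one particle of type $i$.

\begin{lemma}\label{L_mom}
Let the types $i,\dots,k$ be sheltered. For the process started by one
particle of type $i$ and for $t\ge N$,
\begin{gather}
ct^{k-i}\le\bE Z_{tk}\le Ct^{k-i},\qquad \bE Z_{tk}^2\le Ct^{2(k-i)+1},
\label{mom}\\
\bP(Z_{ti}>0)\le C/t,\qquad
\bP\big(Z_{si}\ge ct\text{ for }t\le s\le(1+c)t\big)\ge c/t. \label{fam}
\end{gather}
For the process started by $z$ particles of type $i$,
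\begin{equation}\label{kolm}
\bP(Z_{si}\ge z/2\text{ for }s\le cz)\ge1/2 .
\end{equation}
\end{lemma}

\begin{proof}
The mean is a sum over nondecreasing sequences of types leading from $i$ to
$k$. There are $O(t^{k-i})$ of them, each of weight at most $C$, and
$\binom t{k-i}$ of them have weight at least $c$. Splitting the variance over
the generations bounds it by $C\sum_{s<t}\sum_{j=i}^k t^{2(k-j)}\bE Z_{sj}$.
This proves (\ref{mom}), and Kolmogorov's inequality gives (\ref{kolm}).

By (\ref{quad}) for the single type $i$, each iteration increases $1/q_i$ by
at least $c$. Hence $\bP(Z_{ti}>0)\le C/t$, and
\[
1=\bE Z_{ti}\le C\delta+\big(Ct\,\bP(Z_{ti}>\delta t)\big)^{1/2}.
\]
Take $\delta$ small and apply (\ref{kolm}) at time $t$ to complete (\ref{fam}).
\end{proof}

For nonnegative random variables we write $\eta\preceq\eta'$ if for each
$\eps>0$ there is $\delta>0$ such that
\[
\PP(\eta'\le x,\ \eta>x^{1+\eps})=O(x^{-\delta}),\qquad x\to\infty .
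\]
We write $\eta\approx\eta'$ if also $\eta'\preceq\eta$. These relations are
transitive and are preserved by taking positive powers. Summation over the
levels $2^jx$ shows that $\eta\preceq\eta'$ implies, with another $\delta$,
\begin{equation}\label{dyadic}
\PP\big(\eta>(\eta'\vee x)^{1+\eps}\big)=O(x^{-\delta}).
\end{equation}

A \emph{founder} is the initial particle or a particle whose type differs
from that of its parent. Let $\Lambda_k$ be the number of founders of type
$k$, and $\Lambda_k^+$ the number of particles of types $\ge k$ with parents
of types $<k$. Let $\cG_k$ be generated by $\mathcal E$ and the offspring
vectors of all particles of types $\le k$.

\begin{lemma}\label{L_shelter}
Let $k\ge2$. Then $\Lambda_k\approx\Lambda_k^+\approx W_{k-1}$ and
\begin{equation}\label{found}
\PP(W_{k-1}\ge x,\ \Lambda_k<cx)\le Ce^{-cx}.
\end{equation}
If $k$ is sheltered, then $T_k\approx W_{k-1}$ and $W_k\approx W_{k-1}^2$.
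\end{lemma}

\begin{proof}
Fix $\mathcal E$ and reveal the offspring of the particles one at a time,
generation by generation. Given the past, each particle has at most $C$
children on average. So $\PP(W_{k-1}\le x,\Lambda_k^+>y)\le Cx/y$. Given the
past, a particle of type $i<N$ has a child of type $i+1$ with probability at
least $c$. Hence, outside an event of probability $Ce^{-cx}$, if there are
$x$ particles of type $i$ then there are at least $cx$ founders of type
$i+1$. If $W_{k-1}\ge x$, some type $i<k$ has at least $x/N$ particles, and
iteration gives (\ref{found}). The first assertion follows.

Let $k$ be sheltered. Given $\cG_{k-1}$, the founders of type $k$ start
independent families of type $k$. If $W_{k-1}\vee\Lambda_k\le x$, they are all
born by time $x$. By (\ref{fam}), with probability $1-O(x^{-\eps})$ no family
lives longer than $t=\lceil x^{1+\eps}\rceil$. The first $t$ generations of
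the families contain at most $xt$ particles on average. Thus
$T_k\preceq W_{k-1}$ and $W_k\preceq W_{k-1}^2$.

If $\Lambda_k>x^{1+2\eps}$, then with probability at least $1-e^{-cx^\eps}$
some family realizes the second event in (\ref{fam}) for the same $t$. In that
case $T_k>x$ and $W_k>x^2$ for large $x$.
\end{proof}

The next lemma is a quenched form of the theorem of Foster and Ney \cite{FN}.

\begin{lemma}\label{L_FN}
Let the types $1,\dots,a$ be sheltered. Put $\chi_a=1/\EE b_a$ and
$\chi_i=(\chi_{i+1}\EE m_{i,i+1}/\EE b_i)^{1/2}$ for $i<a$. Then
$n^{2^{1-a}}\bP(T_a>n)$ is bounded by a constant and converges to $\chi_1$ in
probability.
\end{lemma}

\begin{proof}
We may take $N=a$. Put $\gamma_i=2^{i-a}$. We show by downward induction that
$n^{\gamma_i}q_i(n)$ is bounded and tends to $\chi_i$ in probability. By
Hypothesis A, uniformly in $\env$ as $\max_{j\ge i}q_j\to0$,
\begin{equation}\label{taylor}
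\Phi_i(\bq)=q_i-(b_i+o(1))q_i^2+\sum_{j>i}(m_{ij}+o(1))q_j .
\end{equation}
For $i=a$ we have $q_a(n)\le C/n$ and
$1/q_a(n+1)-1/q_a(n)=b_a(\env_{n+1})+o(1)$, so the law of large numbers
applies.

Let $i<a$. By (\ref{quad}),
$q_i(n+1)\le q_i(n)-cq_i(n)^2+Cn^{-2\gamma_i}$. Taking $c\le1/2$ makes the
right side increasing in $q_i(n)$. For large $n_0$ the sequence
$(n_0/n)^{\gamma_i}$, $n\ge n_0$, starts at $1$ and satisfies the opposite
inequality. Hence $x_n=n^{\gamma_i}q_i(n)$ is bounded. Since $\gamma_i\le1/2$,
(\ref{taylor}) gives
\[
x_{n+1}-x_n=n^{-\gamma_i}\big(\chi_{i+1}m_{i,i+1}(\env_{n+1})
-b_i(\env_{n+1})x_n^2+\eps_n\big),
\]
where $\eps_n$ is bounded and tends to $0$ in probability. As $\env_{n+1}$ is
independent of $x_n$, the numbers $u_n=\EE(x_n-\chi_i)^2$ satisfy
\begin{align*}
u_{n+1}&=u_n-2n^{-\gamma_i}\,\EE b_i\;\EE[(x_n-\chi_i)^2(x_n+\chi_i)]
+o(n^{-\gamma_i})\\
&\le(1-cn^{-\gamma_i})u_n+o(n^{-\gamma_i}).
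\end{align*}
Therefore $u_n\to0$.
\end{proof}

\section{General critical decomposable processes}\label{S_general}

For a subcritical type $i$ put
$\kappa(i)=\max\{s\in(0,1]:\EE m_{ii}^s\le1\}$. Then $\EE m_{ii}^s<1$ for
$0<s<\kappa(i)$.

A \emph{route} is a path $1=i_1\to i_2\to\dots\to i_l$ that contains a
critical type. Its word is formed by the letters of its critical types, the
subcritical ones being skipped. Let $r$ be the number of occurrences of the
adjacent pair $\sR\sC$ in the word, and let $a\ge0$ be the number of letters
$\sC$ with which the word begins. For $1\le j\le a$ let $\kappa_j$ be the
least $\kappa(i)$ over the subcritical types of the route that come before its
$j$-th sheltered type and, if $j>1$, after its $(j-1)$-th. If there are no such
types, $\kappa_j=1$. Put
\[
\gamma=\kappa_1\prod_{j=2}^a\frac{\kappa_j}{1+\kappa_j}\qquad
(\gamma=1\text{ if }a=0)
\]
and
\[
\theta=\begin{cases}
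\gamma&\text{if the word contains no }\sR,\\
\min(\gamma,1/2)&\text{if it contains }\sR\text{ and }r=0,\\
\min(2\gamma,1)&\text{if }r\ge1 .
\end{cases}
\]
We can now state our main result.

\begin{theorem}\label{T_main}
Assume Hypothesis A and that there is at least one route. Let $r_*$ be the
largest value of $r$ over all routes, and $\theta_*$ the smallest value of
$\theta$ over the routes with $r=r_*$. Then
\[
\PP(\bZ_n\ne\mathbf0)=(\log_{r_*}n)^{-\theta_*+o(1)},\qquad n\to\infty .
\]
\end{theorem}

Every pair $(r_*,\theta_*)\in\{0,1,\dots\}\times(0,1]$ occurs: take a simple
chain consisting of a suitable subcritical type followed by
$\sC(\sR\sC)^{r_*}$.

We prepare the proof in three steps. Let $\cF_t$ describe the environment and
the population up to time $t$. Put
\[
S_k(t)=\sum_{s=1}^tX_k(\env_s),\qquad Y_k(t)=\log^+U_k(t),\qquad L_k=\log W_k .
\]
Then $Y_0=0$ and $0\le L_k-\max_tY_k(t)\le\log T_k$. All $T_k$ are finite, by
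(\ref{fam}) for sheltered types and because $\liminf S_k(t)=-\infty$ for the
others. The number $D_{s,t}$ of type $k$ descendants at time $t$ of one type
$k$ particle of generation $s$ satisfies
\begin{equation}\label{second}
\bE D_{s,t}=e^{S_k(t)-S_k(s)},\qquad
\frac{\bE D_{s,t}^2}{(\bE D_{s,t})^2}\le1+C\sum_{u=s}^{t-1}e^{S_k(s)-S_k(u)} .
\end{equation}

We use two classical facts. First, a centered random walk $S$ with finite
positive variance satisfies
$\PP(\min_{t\le n}S(t)\ge-y)\le C(1+y)/\sqrt n$ for $y\ge0$ \cite{Ko,AGKV}. For
a negative mean the same bound follows from Chebyshev's inequality. Given
$\mathcal E$, the survival probability of $z$ particles of one type is at
most $\min(1,z\exp\min_{t\le n}S(t))$. Hence, if $k$ is not sheltered,
\begin{equation}\label{onestep}
\PP(T_k>T_{k-1}+n\,|\,\cF_{T_{k-1}})\le C\,\frac{1+Y_k(T_{k-1})}{\sqrt n}.
\end{equation}
Second, a one-type process with $\EE X_1=0$, $0<\sigma_1<\infty$ and
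$\EE[b_1m_{11}^{-2}(1+X_1^+)]<\infty$ survives with probability asymptotic to
$c/\sqrt n$ \cite{GK}. So in a chain
\begin{equation}\label{GKlow}
\PP(T_k>n)\ge c/\sqrt n\qquad\text{if $k$ is exposed.}
\end{equation}

The first step is to compare $Y_k$ with the walk $S_k$ reflected off $Y_{k-1}$,
\[
\tY_k(t)=\max_{0\le s\le t}\{Y_{k-1}(s)+S_k(t)-S_k(s)\}.
\]
This is the recursion for queues in series \cite{GW}. Similar descriptions on
the logarithmic scale are used in adaptive dynamics \cite{CMT}. We need errors
small enough to withstand conditioning on survival.

\begin{lemma}\label{L_refl}
There is a random variable $\Delta\ge1$ with all moments finite such that,
with $\Delta(t)=\Delta+t^{1/10}$, a.s.\ for all $k$ and $t$:
\begin{itemize}
\item[(i)] $Y_k(t)\le\tY_k(t)+\Delta(t)$ and
$Y_k(t)\le\log^+Z_{tk}+\Delta(t)$;
\item[(ii)] $Y_k(t)\ge\tY_k(t)-\Delta(t)$ if $k$ is exposed and $t\le T_k$;
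\item[(iii)] $Y_k(t)\le Y_k(T_{k-1})+S_k(t)-S_k(T_{k-1})+\Delta(t)$ if
$T_{k-1}\le t\le T_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ be large, $h=n^{1/100}$ and $S=S_k$. Call an event \emph{likely} if
its complement has probability $O(e^{-ch})$. The constants below are uniform,
so we may intersect polynomially many likely events. We show that it is likely
that (i)--(iii) hold for all $t\le n$ with $Ch^6$ in place of $\Delta(t)$. This
suffices, since the least admissible $\Delta$ then exceeds a large $x$ only if
this event fails for some $n\ge x$.

\emph{Upper bounds.} By Markov's inequality the following are likely, for all
$j$ and $s\le t\le n$. The $U_j(s)$ particles of types $\le j$ have at most
$e^hU_j(s)$ children. The type $k$ particles of generation $s$ have at most
$e^{h+S(t)-S(s)}$ descendants of type $k$ per head at time $t$, and so do the
type $k$ founders of generation $s$.

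Summing over the birth times of the founders gives
$U_k(t)\le Cn\exp(2h+\tY_k(t))$, which is the first part of (i). We also get
(iii) for $t<T_k$, and it extends to $t=T_k$ because $S$ has bounded steps.

Each particle of type $\le k$ has a type $k$ descendant $N$ generations later
with $\bP$-probability at least $c$. So, by Chebyshev's inequality, it is
likely that for $s\le n$
\begin{equation}\label{spread}
U_k(s)\ge e^h\quad\Longrightarrow\quad Z_{s+N,k}\ge cU_k(s).
\end{equation}
Together with $U_k(s+1)\le e^hU_k(s)$ this gives the second part of (i):
\begin{equation}\label{YZ}
Y_k(t)\le\log^+Z_{tk}+(N+1)h .
\end{equation}

\emph{Large populations.} By Chebyshev's inequality it is likely that
$Z_{sk}\ge e^h$ implies $Z_{s+1,k}\ge Z_{sk}e^{S(s+1)-S(s)-1/n}$ for all $s<n$.
Then, for $s\le t\le n$,
\begin{multline}\label{follow}
\log Z_{sk}+\min_{s\le u\le t}(S(u)-S(s))\ge h+1\\
\Longrightarrow\quad\log Z_{tk}\ge\log Z_{sk}+S(t)-S(s)-1 .
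\end{multline}

\emph{Small populations.} Let $k$ be exposed and $\mu(t)=\min_{u\le t}S(u)$.
We claim that it is likely that
\begin{equation}\label{zero}
Y_k(t)\ge S(t)-\mu(t)-h^6\qquad\text{for }t\le n,\ t<T_k .
\end{equation}
From any point of $[0,h]$ the walk becomes negative within $h^2$ steps with
probability at least $c$. So it is likely that, after each $s\le n$, the walk
visits $[S(s),S(s)+h]$ at most $h^3$ times before it drops below $S(s)$. Fix
such an environment and $t\le n$ with $S(t)-\mu(t)>h^6$.

Call $s\le t$ \emph{low} if $S(u)\ge S(s)$ for all $u\in[s,t]$. For low $s$,
\[
\sum_{u=s}^te^{S(s)-S(u)}\le h^3+(n+1)e^{-h}\le2h^3 .
\]
Along the low times $S$ rises from $\mu(t)$ to $S(t)$ by bounded steps. We may
therefore choose low times $s_0<\dots<s_M$, $M=\lceil h^4\rceil$, with
$S(s_0)=\mu(t)$ and $2h\le S(s_{j+1})-S(s_j)\le3h$.

Suppose $U_k(s_j)\ge1$. With conditional probability at least $c$ there is a
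type $k$ particle at time $s_j+N<s_{j+1}$. By (\ref{second}) and the
Paley--Zygmund inequality, it has at least $e^{h+1}$ descendants of type $k$
at time $s_{j+1}$ with probability at least $ch^{-3}$. Hence
\[
\bP(T_k>t,\ Z_{s_jk}<e^{h+1}\text{ for all }j\le M)\le(1-ch^{-3})^M\le e^{-ch}.
\]
If $Z_{s_jk}\ge e^{h+1}$, then (\ref{follow}) gives
$Y_k(t)\ge S(t)-S(s_j)\ge S(t)-\mu(t)-3hM$. This proves (\ref{zero}).

\emph{Proof of (ii).} Let $s\le t<T_k$. We need
$Y_k(t)\ge Y_{k-1}(s)+S(t)-S(s)-Ch^6$. If
$Y_{k-1}(s)+\mu(t)-S(s)\le(N+3)h$, this follows from (\ref{zero}). Otherwise
it follows from (\ref{YZ}) at time $s$ and (\ref{follow}). Finally,
$Y_k(T_k-1)<h$ by (\ref{spread}) and $\tY_k(T_k)\le\tY_k(T_k-1)+C$, which
covers $t=T_k$.
\end{proof}

From now on (i)--(iii) refer to Lemma \ref{L_refl}. With
$G_k(t)=\max_{s\le u\le t}(S_k(u)-S_k(s))$, iteration of (i) gives
\begin{equation}\label{crude}
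\max_{u\le t}Y_k(u)\le G_1(t)+\dots+G_k(t)+k\Delta(t).
\end{equation}
The second step is the counterpart of Lemma \ref{L_shelter} for the other
types.

\begin{corollary}\label{C_transfer}
For each $\eps\in(0,1/3)$ there is $\Delta_\eps\ge1$ with all moments finite
such that, for all $t$ and all exposed $k$,
\begin{equation}\label{half}
Y_N(t)\le t^{1/2+\eps}+\Delta_\eps,\qquad
T_k^{1/2-\eps}-\Delta_\eps\le L_k\le T_k^{1/2+\eps}+\Delta_\eps .
\end{equation}
Further, let $k\ge2$. If $k$ is exposed, then
$T_{k-1}\approx T_k\approx L_k^2$. If $k$ is subcritical, then
$T_{k-1}\approx T_k$ and $W_k\preceq W_{k-1}^u$ for some $u>0$.
\end{corollary}

\begin{proof}
By Hoeffding's inequality, $\PP(G_k(t)>t^{1/2+\eps/2})$ decays faster than any
power of $t$. For exposed $k$ so does $\PP(G_k(t)<2t^{1/2-\eps})$, as one sees
by cutting $[0,t]$ into blocks of length $t^{1-2\eps}$. Now (\ref{half})
follows from (\ref{crude}) and from the bound $L_k\ge G_k(T_k)-\Delta(T_k)$
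given by (ii). In particular $T_k\approx L_k^2$ for exposed $k$.

If $k$ is not sheltered, (\ref{onestep}) and (\ref{half}) give
\begin{equation}\label{life}
\PP(T_{k-1}\le x,\ T_k>x+n)\le
Cn^{-1/2}\,\EE\big[\Delta_\eps+(T_{k-1}\wedge x)^{1/2+\eps}\big].
\end{equation}
Taking $n=\lceil x^{1+3\eps}\rceil$ shows that $T_k\approx T_{k-1}$.

Let $k$ be subcritical, $0<s<\kappa(k)$ and
$\Gamma_j=\sum_{t\ge j}e^{S_k(t)-S_k(j)}$. Then $\EE\Gamma_j^s\le C$, so
$\max_{j\le x}\Gamma_j\le x^{2/s}$ with probability $1-O(1/x)$. If in addition
$W_{k-1}\vee\Lambda_k\le x$, then $\EE[W_k|\cG_{k-1}]\le x+x^{1+2/s}$. Thus we
may take $u=1+2/s$.
\end{proof}

The third step treats chains without exposed types. The lower bound uses
rare stretches of favorable environment, as in \cite{KKS}.

\begin{lemma}\label{L_noR}
Consider a simple chain without exposed types. If it has a sheltered type,
then $\PP(T_N>n)=n^{-\gamma+o(1)}$, where $\gamma$ is computed for the route
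$1\to\dots\to N$. Otherwise $\PP(T_N>n)$ decays faster than any power of $n$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Put $q_{N+1}=0$. Let $0<s<1$ and suppose that
$\EE q_{i+1}(n)^s=O(n^{-s\lambda})$. If $i$ is subcritical and $s<\kappa(i)$,
the inequality
\[
\EE q_i(n+1)^s\le\EE m_{ii}^s\;\EE q_i(n)^s+C\,\EE q_{i+1}(n)^s
\]
shows that $\EE q_i(n)^s=O(n^{-s\lambda})$ too. This proves the last assertion
of the lemma. If $i$ is sheltered, (\ref{quad}) gives
\[
q_i(n+1)^s\le q_i(n)^s-cs\,q_i(n)^{1+s}+Cq_{i+1}(n)^s .
\]
Take expectations and sum. Since $\EE q_i(n)^{1+s}$ is a moment of a survival
probability, it is nonincreasing in $n$. For $s\lambda<1$ we obtain
$n\,\EE q_i(n)^{1+s}=O(n^{1-s\lambda})$, whence
\[
\EE q_i(n)=O(n^{-\lambda s/(1+s)}).
\]
For the last sheltered type we may take $s$ small and any $\lambda<1/s$, so
$\EE q_i(n)\le n^{-1+o(1)}$. To pass from the $j$-th sheltered type to the
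$(j-1)$-th, use $\EE q^s\le(\EE q)^s$ and let $s\uparrow\kappa_j$. This
multiplies the exponent by $\kappa_j/(1+\kappa_j)$. Finally
$\EE q_1\le\EE q_1^s$ with $s\uparrow\kappa_1$ gives the factor $\kappa_1$.

\emph{Lower bound.} For sheltered $k$ put
$P_k(x)=\PP(\max_tZ_{tk}\ge x,\ T_k>x)$. By (\ref{fam}) and (\ref{found}), for
large $x$,
\begin{equation}\label{Pk}
P_k(x)\ge c/x,\qquad P_k(cx)\ge c\,\PP(W_{k-1}\ge x)-Ce^{-cx}.
\end{equation}
Let $i$ be subcritical with $\kappa=\kappa(i)<1$, so that
$\EE m_{ii}^\kappa=1$. Say that a \emph{$y$-burst} starts at time $s$ if
$S_i(s+\cdot)-S_i(s)$ exceeds $\log y$ within $C\log y$ steps without first
becoming negative. Tilting by $m_{ii}^\kappa$ gives a walk with positive drift
and bounded steps. Hence, for large $C$ and $y$, a $y$-burst starts at a given
time with probability at least $cy^{-\kappa}$. By (\ref{second}) and the
Paley--Zygmund inequality, a $y$-burst turns $z\ge1$ particles of type $i$
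into at least $zy/2$ with $\bP$-probability at least $c/\log y$.

For the first sheltered type $k$ we have $P_k(x)\ge x^{-\kappa_1+o(1)}$. If
$\kappa_1=1$, this is the first bound in (\ref{Pk}). Otherwise it follows from
the second, by means of an $x$-burst at time $N$.

Let $l<k$ be the $(j-1)$-th and $j$-th sheltered types, and $\kappa=\kappa_j$.
We claim that
\begin{equation}\label{burst}
\PP(W_{k-1}\ge cx^{1+1/\kappa})\ge c(\log x)^{-2}P_l(x).
\end{equation}
Restart the clock when $Z_{tl}\ge x$ for the first time. If $\kappa=1$, use
(\ref{kolm}). Otherwise choose $l<i<k$ with $\kappa(i)=\kappa$. By
(\ref{kolm}) and the argument for (\ref{spread}), $\bP(Z_{si}\ge cx)\ge c$ for
each $s\in[N,cx]$. Considering disjoint time windows, we see that an
$x^{1/\kappa}$-burst starts at some such $s$ with probability at least
$c/\log x$. This proves (\ref{burst}). By (\ref{Pk}) and (\ref{burst}), the
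passage from $P_l$ to $P_k$ multiplies the exponent by
$\kappa_j/(1+\kappa_j)$, as required.
\end{proof}

\begin{proof}[ of Theorem \ref{T_main}]
For a path starting at type $1$, keep only the particles whose ancestral
types, listed without repetition, form an initial part of the path. They form
a simple chain. The survival probability of the whole process lies between
the maximum and the sum of the survival probabilities of these finitely many
chains. In view of Lemma \ref{L_noR}, it remains to treat a simple chain with
an exposed type. Let $r,\gamma,\theta$ refer to the route $1\to\dots\to N$ and
put $\lambda=\min(\gamma,1/2)$.

Let $p+1$ be the first exposed type. As long as none of $p+1,\dots,k$ is
sheltered,
\begin{equation}\label{firstR}
\PP(T_k>n)=n^{-\lambda+o(1)}.
\end{equation}
Indeed, the upper bound holds for $T_p$ by Lemma \ref{L_noR}, and it passes
from $T_{k-1}$ to $T_k$ by (\ref{life}) with $x=n$. The lower bound follows
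from $T_k\ge T_{p+1}\ge T_p$, Lemma \ref{L_noR} and (\ref{GKlow}). This
settles the case $r=0$.

Let $r\ge1$. Say that $\eta$ has \emph{rank} $j\ge1$ if
$\PP(\eta>x)=(\log_jx)^{-\theta+o(1)}$. If $\eta$ has rank $j$ and
$\eta^u\preceq\eta'\preceq\eta^{u'}$ with $u,u'>0$, then so has $\eta'$. Let
$d$ be the exposed type in the first pair $\sR\sC$. By (\ref{firstR}) and
(\ref{half}), $\PP(L_d>x)=x^{-2\lambda+o(1)}$. That is, $W_d$ has rank $1$.
For $k>d$, Lemma \ref{L_shelter} and Corollary \ref{C_transfer} give three
rules:
\begin{itemize}
\item if $k$ is subcritical, $T_k$ and $W_k$ inherit any rank that $T_{k-1}$
and $W_{k-1}$, respectively, have;
\item if $k$ is sheltered, both $T_k$ and $W_k$ have the rank of $W_{k-1}$;
\item if $k$ is exposed, $T_k$ and $L_k$ have the rank of $T_{k-1}$, so the
rank of $W_k=e^{L_k}$ is larger by one.
\end{itemize}
Thus $T_k$ has rank $1$ after the first pair $\sR\sC$, and each further pair
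raises its rank by one. Hence $T_N$ has rank $r$.
\end{proof}

\section{The strongly critical case}\label{S_strong}

In this section the process is a chain of critical types. The word $\sC^N$ is
covered by Lemma \ref{L_FN}, so we assume that the word contains $\sR$. A
\emph{run} is a maximal block of equal letters. We write the word, run by
run, as
\[
\sC^a\,\sR^{d-a}\,\sC^\ell\cdots,\qquad 0\le a<d .
\]
As before, $r$ is the number of pairs $\sR\sC$. If $r=0$, then $d=N$.

Call type $k+1$ \emph{locked} to the exposed type $k$ if $X_{k+1}=\rho X_k$
a.s.\ for a constant $\rho\ge1$. Cutting the run $a+1,\dots,d$ wherever a type
is not locked to its predecessor divides it into $g\ge1$ \emph{groups}. Put
\[
\alpha=\min(1,2^{2-a}),\qquad
\beta=\begin{cases}g-1,&a\le1,\\ g,&a=2,\\ 0,&a\ge3.\end{cases}
\]

\begin{theorem}\label{T_exact}
Under Hypothesis A there are $K,K_0\in(0,\infty)$, determined by the types
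$1,\dots,d$, such that
\[
\PP(\bZ_n\ne\mathbf0)\sim\begin{cases}
K(\log n)^\beta\,n^{-\alpha/2},&r=0,\\[2pt]
2^{(\ell-1)\alpha}K_0(\log_2n)^\beta(\log n)^{-\alpha},&r=1,\\[2pt]
2^{(\ell-2)\alpha}K_0(\log_{r+1}n)^\beta(\log_rn)^{-\alpha},&r\ge2.
\end{cases}
\]
\end{theorem}

To state the limit laws, let $\bB=(B_1,\dots,B_N)$ be a centered Brownian
motion with the covariance matrix of $(X_1,\dots,X_N)$. For a run of exposed
types beginning with $p+1$, put $y_p=0$, $\zeta_p=1$ and, for $k$ in the run,
\begin{gather*}
\tilde y_k(t)=\max_{0\le s\le t}\{y_{k-1}(s)+B_k(t)-B_k(s)\},\\
\zeta_k=\min\{t\ge\zeta_{k-1}:\tilde y_k(t)=0\},\qquad
y_k(t)=\tilde y_k(t\wedge\zeta_k).
\end{gather*}
Let $\mathbf y$ be the vector of these $y_k$. Let $\Pi$ satisfy
$\PP(\Pi>x)=x^{-\alpha}$ for $x\ge1$, and let $J_n$ be the smallest type
present at time $n$.

\begin{theorem}\label{T_yaglom}
Assume Hypothesis A and let $p+1,\dots,N$ be the last run. The following hold
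as $n\to\infty$ under $\PP_n=\PP(\,\cdot\,|\bZ_n\ne\mathbf0)$.
\begin{enumerate}
\item Let $r=1$ and let the last letter be $\sC$. Put
$J=\min\{k>p:2^{k-N}\Pi>1\}$. Then, jointly for all $k$,
\[
J_n\Rightarrow J,\qquad
\frac{\log^+Z_{nk}}{\log n}\Rightarrow(2^{J-N}\Pi+k-J)\,I\{k\ge J\}.
\]
\item Let $r\ge2$ and let the last letter be $\sC$. Then
$\PP_n(J_n=p+1)\to1$ and
$(\log_rZ_{nk}/\log_rn)_{k>p}\Rightarrow(\Pi,\dots,\Pi)$.
\item Let $r\ge1$ and let the last letter be $\sR$. Then
$\PP_n(J_n\le p)\to1$ and $(\log^+Z_{nk}/\sqrt n)_{k>p}\Rightarrow\mathbf y(1)$.
\item Let $r=0$, $a\ge3$ and $\gamma=2^{1-a}$. Then the law of
$(\log^+Z_{nk}/\sqrt n)_{k>p}$ converges to
\[
\frac{\gamma}{\EE\zeta_N^\gamma}\;\EE\int_0^{\zeta_N}
I\{\mathbf y(s)/\sqrt s\in\cdot\,\}\,s^{\gamma-1}ds .
\]
\item Let $r=0$ and $a\le2$. Then $J_n$ lies in the last group with
probability tending to $1$, and
$\PP_n(\log^+Z_{nN}>u\sigma_N\sqrt n)\to e^{-u^2/2}$ for $u>0$.
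\end{enumerate}
\end{theorem}

\begin{remark}
For $\sR\sC\sC$, part 1 is the law found in \cite[Section 4]{VL}. For words
beginning with $\sR\sC$, $K_0$ is the constant of \cite{Af,VDJS,VL}, and our
proof gives $K_0=-\EE S_1(T_1)$.
\end{remark}

\begin{remark}
If all types are critical and the arrows are arbitrary, the reduction to
simple chains in the proof of Theorem \ref{T_main}, together with Lemma
\ref{L_FN} and Theorem \ref{T_exact}, gives the survival probability up to
constant factors.
\end{remark}

Most of the work lies in proving that
\begin{equation}\label{core}
\PP(T_d>n)\sim\frac{K(\log n)^\beta}{n^{\alpha/2}},\qquad
\PP(L_d>x)\sim\phi(x):=\frac{K_0(\log x)^\beta}{x^\alpha}.
\end{equation}
Put $\bS=(S_1,\dots,S_N)$ and
$\Theta_k=\sqrt{T_k}+\max_{t\le T_k}|\bS(t)|$. By (\ref{crude}),
\begin{equation}\label{dom}
L_k+\max_{t\le T_k}Y_N(t)\le C(\Theta_k+\Delta),\qquad k\ge1 .
\end{equation}
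For $a\ge1$ we have $\gamma=2^{1-a}$. Call a random variable $\eta\ge0$
\emph{tame} if
\[
\lim_{\eps\downarrow0}\limsup_{x\to\infty}
x^{2\gamma}\,\PP(T_a\le\eps x^2,\ \eta>x)=0 .
\]
The variable $\Delta$ is tame, and so are sums and multiples of tame variables.

\begin{lemma}\label{L_source}
Let $a\ge1$.
\begin{itemize}
\item[(a)] Given $T_a>n$, the pair $(T_a/n,\ \bS([T_a\,\cdot\,])/\sqrt{T_a})$
converges in law to $(\Pi',\bB)$, where $\Pi'$ is independent of $\bB$ and
$\PP(\Pi'>u)=u^{-\gamma}$ for $u\ge1$.
\item[(b)] $\Theta_a$ is tame.
\item[(c)] If $\eta$ is tame, then $\PP(\eta>x)=O(x^{-2\gamma})$. If also
$\eta/\sqrt{T_a}$ converges, jointly with the pair in (a), to a functional
$F(\bB)$, then $x^{2\gamma}\PP(\eta>x)\to\chi_1\EE F(\bB)^{2\gamma}<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded continuous $f$, Lemma \ref{L_FN} and Donsker's theorem give
\[
n^\gamma\,\EE\big[f(\bS([n\,\cdot\,])/\sqrt n)\,\bP(T_a>un)\big]
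\to\chi_1u^{-\gamma}\,\EE f(\bB).
\]
This and Brownian scaling prove (a). Split according to
$2^j\le T_a<2^{j+1}$. The uniform bound in Lemma \ref{L_FN} and Doob's $L^4$
inequality give
\[
\PP\Big(T_a\le\eps x^2,\ \max_{t\le T_a}|\bS(t)|>x\Big)
\le C\sum_{2^j\le\eps x^2}2^{-j\gamma}\frac{2^{2j}}{x^4}
\le C\eps^{2-\gamma}x^{-2\gamma},
\]
which proves (b). The first part of (c) follows from Lemma \ref{L_FN}. For the
second, let $\eps\downarrow0$ in
$x^{2\gamma}\PP(T_a>\eps x^2,\eta>x)\to
\chi_1\EE\min(\eps^{-\gamma},F(\bB)^{2\gamma})$.
\end{proof}

\subsection{The first exposed run when $a\ge3$}

\begin{lemma}\label{L_big}
If $a\ge3$, then (\ref{core}) and part 4 of Theorem \ref{T_yaglom} hold.
\end{lemma}

\begin{proof}
Here $\alpha=2\gamma\le1/2$. We first show by induction that $\Theta_k$ is
tame for $a\le k\le d$. Let $k>a$ and $Y=Y_k(T_{k-1})$. By (\ref{onestep}),
\[
\EE[(T_k-T_{k-1})\wedge x^2\,|\,\cF_{T_{k-1}}]\le C(1+Y)x .
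\]
The inequalities of Markov and Doob, with Wald's identity, give
$\PP(\Theta_k>\Theta_{k-1}+x\,|\,\cF_{T_{k-1}})\le C(1+Y)/x$. By (\ref{dom})
and Lemma \ref{L_source}(c), for $\delta\le1/2$,
\[
\PP(\Theta_{k-1}\le\delta x,\ \Theta_k>x)
\le\frac Cx\,\EE[\Delta+(\Theta_{k-1}\wedge\delta x)]
\le\frac Cx+\frac{C\delta^{1-\alpha}}{x^\alpha}.
\]
As $\delta$ is arbitrary, $\Theta_k$ is tame.

Next we claim that, jointly with the convergence in Lemma \ref{L_source}(a),
\begin{equation}\label{conv}
T_k/T_a\Rightarrow\zeta_k,\qquad
Y_k([T_a\,\cdot\,])/\sqrt{T_a}\Rightarrow y_k\quad\text{uniformly},
\qquad a\le k\le d,
\end{equation}
where $y_k,\zeta_k$ are built for the run $a+1,\dots,d$. Given $T_a>n$, we have
$\Delta/\sqrt n\to0$ in probability. By Skorokhod's representation we may
argue pathwise. The case $k=a$ follows from (\ref{crude}).

If (\ref{conv}) holds for $k-1$, the rescaled $\tY_k$ converges locally
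uniformly to $\tilde y_k$. The function
$\tilde y_k(\zeta_{k-1})+B_k(t)-B_k(\zeta_{k-1})$ vanishes at the stopping time
$\zeta_k$ and takes negative values immediately afterwards. So (i) and (iii)
give $\limsup T_k/T_a\le\zeta_k$. By (ii) at $t=T_k$, every limit point of
$T_k/T_a$ is a zero of $\tilde y_k$ in $[\zeta_{k-1},\infty)$. Hence
$T_k/T_a\to\zeta_k$, and (i), (ii) give the convergence of $Y_k$.

By (\ref{dom}), both $\sqrt{T_d}$ and $L_d$ are tame. Lemma \ref{L_source}(c)
now yields (\ref{core}) with $K=\chi_1\EE\zeta_d^\gamma$ and
$K_0=\chi_1\EE(\max_ty_d(t))^\alpha$.

Let $d=N$ and let $f$ be bounded and continuous. By (\ref{conv}),
\begin{multline*}
n^\gamma\,\EE\big[f\big((Y_k(n)/\sqrt n)_{k>a}\big);\ T_a>\eps n,\ T_N>n\big]\\
\to\chi_1\int_\eps^\infty
\EE\big[f(\sqrt u\,\mathbf y(1/u));\ u\zeta_N>1\big]\,\gamma u^{-\gamma-1}du .
\end{multline*}
Tameness allows $\eps\downarrow0$, and by (i) we may replace $Y_k(n)$ by
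$\log^+Z_{nk}$. The substitution $s=1/u$ gives part 4.
\end{proof}

\subsection{The first exposed run when $a\le2$}

In this case a group survives through one long excursion of its walk. The
following lemma adapts the method of Denisov, Sakhanenko and Wachtel
\cite{DSW}, which combines optional stopping with the invariance principle.

Let $\tau\le T$ be finite stopping times and let $l$ be an exposed type. Put
\begin{gather*}
T'=T-\tau,\qquad \bS'(t)=\bS(\tau+t)-\bS(\tau),\qquad V=S'_l/\sigma_l,\\
D=|V(T')|+\max_{t\le T'}(-V(t)).
\end{gather*}

\begin{lemma}\label{L_walk}
Suppose that, for a positive slowly varying function $v$,
\[
-\EE[V(T');D\le x]\sim v(x),\qquad\PP(D+\sqrt\tau>x)=o(v(x)/x).
\]
Then:
\begin{itemize}
\item[(a)] $\PP(\max_{t\le T'}V(t)>x)\sim v(x)/x$ and
$\PP(\max_{t\le T'}|\bS'(t)|>x)=O(v(x)/x)$.
\item[(b)] $\PP(T>n)\sim\sqrt{2/(\pi n)}\,v(\sqrt n)$ and, for $u>0$,
\[
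\PP(\tau\le n,\ V(n-\tau)>u\sqrt n\,|\,T>n)\to e^{-u^2/2}.
\]
\item[(c)] If $l+1$ is exposed and not locked to $l$, then
\[
H=\max_{s\le T'}\{S'_l(s)+S'_{l+1}(T')-S'_{l+1}(s)\}
\]
satisfies $\PP(H>x)\sim\nu v(x)/x$ for some $\nu\in(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varsigma_x=\min\{t:|V(t)|>x\}$ and $p_x=\PP(\varsigma_x\le T')$. By
optional stopping,
\[
0=\EE[V(\varsigma_x);\varsigma_x\le T']+\EE[V(T');T'<\varsigma_x].
\]
The first term is $(x+O(1))p_x+O(x\PP(D>x))$. Since $T'<\varsigma_x$ implies
$D\le2x$, the second differs from $\EE[V(T');D\le2x]$ by at most
$\eps xp_x+2x\PP(D>\eps x)$, for any $\eps>0$. Hence $xp_x\sim v(x)$. By Wald's
identity,
\begin{equation}\label{wald}
\EE[T'\wedge\varsigma_x]\le(x+C)^2p_x+\EE[D^2;D\le2x]\le Cxv(x).
\end{equation}
The inequalities of Markov and Doob now give
\begin{equation}\label{early}
\PP\Big(\sqrt{T'\wedge\varsigma_x}+\max_{t\le T'\wedge\varsigma_x}|\bS'(t)|>z\Big)
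\le Cxv(x)/z^2 .
\end{equation}
The asymptotics of $p_x$ and (\ref{early}) with $z=x$ prove (a).

Fix a small $\delta>0$ and put $\eps=\delta^3$,
$\varsigma=\varsigma_{\eps x}$. By (\ref{early}) and the assumption, for large
$x$ the following bounds hold outside an event of probability $C\delta v(x)/x$:
\begin{equation}\label{good}
T'\wedge\varsigma\le\delta^2x^2,\qquad
\max_{t\le T'\wedge\varsigma}|\bS'(t)|\le\delta x,\qquad
D+\sqrt\tau\le\eps x .
\end{equation}
Under (\ref{good}), each of the events $\{T>x^2\}$ and $\{H>x\}$ implies
$A=\{\varsigma\le T',V(\varsigma)>0\}$. We have $A\in\cF_{\tau+\varsigma}$ and
$\PP(A)\sim v(x)/(\eps x)$.

Given $A$, the process $(\bS'(\varsigma+[x^2\cdot])-\bS'(\varsigma))/x$
converges to $\bB$, while $V(\varsigma)/x\to\eps$ and $D/x\to0$ in
probability. Since $V(T')\le D$, and $V\ge-D$ up to time $T'$, it follows that
$(T'-\varsigma)/x^2$ converges jointly to the first zero $\zeta$ of
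$\eps+B_l/\sigma_l$.

For (b) take $n=x^2$. On $A$ and (\ref{good}), the
$\cF_{\tau+\varsigma}$-measurable variable $s=1-(\tau+\varsigma)/n$ lies in
$[1-2\delta^2,1]$. By the reflection principle, for $u\ge0$ and uniformly in
$s\in[1/2,1]$,
\[
\eps^{-1}\PP(\zeta>s,\ \eps+B_l(s)/\sigma_l>u)\to
\sqrt{2/(\pi s)}\,e^{-u^2/(2s)},\qquad\eps\downarrow0 .
\]
Letting $x\to\infty$ and then $\delta\downarrow0$ proves (b).

On $A$ and (\ref{good}), restricting the maximum in $H$ to $s\ge\varsigma$
changes it by at most $3\delta x$. Given $A$, the restricted maximum divided by
$x$ converges to
\[
H_\eps=\max_{s\le\zeta}\{\sigma_l\eps+B_l(s)+B_{l+1}(\zeta)-B_{l+1}(s)\}.
\]
Write $B_{l+1}=\rho B_l+\rho'B'$, where $\rho'\ge0$ and $B'$ is a standard
Brownian motion independent of $B_l$. Given $\zeta$, the process
$\eps+B_l/\sigma_l$ is a three-dimensional Bessel bridge from $\eps$ to $0$
\cite[Chs.~VII, XI]{RY}. So $\eps+B_l(\zeta s)/\sigma_l$, $0\le s\le1$, can be
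represented as $|(1-s)\eps\mathbf e+\sqrt\zeta\,\mathbf b(s)|$, with a unit
vector $\mathbf e$ and an independent standard Brownian bridge $\mathbf b$ in
$\mathbb R^3$. Thus $|H_\eps-\sqrt\zeta\,\eta|\le C\eps$, where $\eta$ is
independent of $\zeta$ and has the law of
\[
\max_{0\le s\le1}\{(1-\rho)\sigma_l|\mathbf b(s)|+\rho'(B'(1)-B'(s))\}\ge0 .
\]
This variable is integrable. Its mean is positive unless $\rho'=0$ and
$\rho\ge1$, which is the locked case. Since
$\PP(\zeta>t)\le\eps\sqrt{2/(\pi t)}$, with asymptotic equality as
$\eps\downarrow0$, dominated convergence gives
\[
\eps^{-1}\PP(H_\eps>1\pm4\delta)\to\nu:=\sqrt{2/\pi}\,\EE\eta,
\qquad\delta\downarrow0 .
\]
This proves (c).
\end{proof}

\begin{lemma}\label{L_small}
If $a\le2$, then (\ref{core}) and part 5 of Theorem \ref{T_yaglom} hold.
\end{lemma}

\begin{proof}
Let $k,\dots,l$ be a group. Then $\sigma_k\le\dots\le\sigma_l$, and the walks
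$S_i/\sigma_i$, $k\le i\le l$, coincide. We use the notation of Lemma
\ref{L_walk} with $\tau=T_{k-1}$ and $T=T_l$, and put
$Y^*=Y_k(\tau)/\sigma_k$.

\emph{Step 1: the group follows one walk.} Write $\lesssim$ for an inequality
valid up to $C\Delta(t)$, where $t$ is the latest time involved. We claim that
for $\tau\le t\le T$
\begin{equation}\label{group}
V(t-\tau)\lesssim Y_l(t)/\sigma_l\lesssim Y^*+V(t-\tau),\qquad
|Y^*+V(T')|\lesssim0 .
\end{equation}
Put $R=\tY_k/\sigma_k$. The function $R-S_k/\sigma_k$ is nondecreasing. So (i)
and induction on $i$, using $\sigma_{i-1}\le\sigma_i$, give
$Y_i(t)/\sigma_i\lesssim R(t)$ for all $t$ and $k\le i\le l$. By (i) and (ii),
$|R(\tau)-Y^*|\lesssim0$. For $t\ge\tau$,
\begin{equation}\label{R}
R(t)=V(t-\tau)+\max\Big\{R(\tau),\ \max_{s\le t-\tau}(-V(s))\Big\}.
\end{equation}

Suppose that $Y^*+V(t-\tau)\gtrsim0$ on $[\tau,T_{i-1}]$, which is trivial for
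$i=k$. Then (\ref{R}) gives
$Y_i(T_{i-1})/\sigma_i\lesssim Y^*+V(T_{i-1}-\tau)$, and (iii) extends the
supposed inequality to $[\tau,T_i]$. It therefore holds on $[\tau,T]$. Now
(\ref{R}) gives the upper bound for $Y_l$ in (\ref{group}). The lower bound
follows from (ii). Finally, (ii) for type $k$ at time $T_k$ and for type $l$
at time $T$ gives
\[
Y^*+V(T_k-\tau)\lesssim0,\qquad V(T')-V(T_k-\tau)\lesssim0 .
\]
This completes (\ref{group}).

By Theorem \ref{T_main} for the first $l$ types,
$\PP(T>n)\le n^{-1/2+o(1)}$. Hence $\EE\Delta(T)^2<\infty$. From (\ref{group}),
(\ref{dom}), (i) and (ii) we obtain, pathwise,
\begin{gather}
-V(T')=Y^*+O(\Delta(T)),\qquad D=2Y^*+O(\Delta(T)),\label{depth}\\
L_l=\sigma_l\max_{t\le T'}V(t)+O(\Theta_{k-1}+\Delta(T)),\label{top}\\
Y_{l+1}(T)=H+O(\Theta_{k-1}+\Delta(T))\qquad\text{if }l<d.\label{next}
\end{gather}

\emph{Step 2: induction over the groups.} Consider the following conditions on
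a group:
\begin{itemize}
\item[$(I_{-1})$] $\EE[Y^*+\Theta_{k-1}]<\infty$;
\item[$(I_j)$] for the integer $j\ge0$ and some $c_*>0$,
\[
\PP(Y^*>x)\sim c_*(\log x)^j/x,\qquad\PP(\Theta_{k-1}>x)=O((\log x)^j/x).
\]
\end{itemize}
If $a\le1$, the first group satisfies $(I_{-1})$. This is trivial for $a=0$
and follows from Lemma \ref{L_source} and (\ref{dom}) for $a=1$. If $a=2$, it
satisfies $(I_0)$. Indeed $Y^*$ is tame, and by (i), (ii) and (\ref{crude}),
Lemma \ref{L_source}(c) applies with
$F(\bB)=\max_{s\le1}(B_3(1)-B_3(s))/\sigma_3$.

We check that, for every $j\ge-1$, $(I_j)$ implies the assumptions of Lemma
\ref{L_walk} with $v$ a positive multiple of $(\log x)^{j+1}$. For $j\ge0$
they follow from (\ref{depth}), with $v(x)=c_*(\log x)^{j+1}/(j+1)$. For
$j=-1$, the variable $D+\sqrt\tau$ is integrable, and we take the constant
$v=-\EE V(T')$. The optional stopping argument above gives $xp_x\to v$, so
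$v\ge0$. If $v=0$, the first inequality in (\ref{wald}) gives
$\EE[T'\wedge\varsigma_x]=o(x)$. Then $\PP(T>2x^2)=o(1/x)$, contrary to
(\ref{GKlow}). Thus $v>0$.

The error terms in (\ref{top}) and (\ref{next}) have tails $o(v(x)/x)$. Lemma
\ref{L_walk} therefore gives
\begin{gather*}
\PP(T_l>n)\sim\sqrt{2/(\pi n)}\,v(\sqrt n),\qquad
\PP(L_l>x)\sim\sigma_lv(x)/x,\\
\PP(\Theta_l>x)=O(v(x)/x),
\end{gather*}
and $\PP(Y_{l+1}(T_l)>x)\sim\nu v(x)/x$ if $l<d$. So the next group satisfies
$(I_{j+1})$. For the last group $v$ is a multiple of $(\log x)^\beta$, which
proves (\ref{core}).

Let $d=N$ and consider the last group. Under $\PP_n$, the variables $\tau/n$
and $(Y^*+\Delta(n))/\sqrt n$ tend to $0$ in probability. Part 5 now follows
from (\ref{group}), (i) and Lemma \ref{L_walk}(b).
\end{proof}

\subsection{The later runs}

\begin{proof}[ of Theorem \ref{T_exact}]
Lemmas \ref{L_big} and \ref{L_small} give (\ref{core}), and with it the case
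$r=0$. If $f$ is regularly varying, $\PP(\eta>x)\sim f(\log x)$ and
$\eta'\approx\eta^u$, then the definition of $\approx$ yields
\begin{equation}\label{rv}
\PP(\eta'>x)\sim f(u^{-1}\log x),\qquad
\PP\big(\{\eta'>x\}\,\triangle\,\{\eta^u>x\}\big)=o(f(\log x)).
\end{equation}
We have $\PP(W_d>x)\sim\phi(\log x)$, and
$T_{d+\ell}\approx W_d^{2^{\ell-1}}$ by Lemma \ref{L_shelter}. Hence
\[
\PP(T_{d+\ell}>n)\sim2^{(\ell-1)\alpha}\phi(\log n).
\]
Suppose that a run of exposed types follows and ends with $d'$. By Corollary
\ref{C_transfer}, $T_{d'}\approx T_{d+\ell}\approx L_{d'}^2$. This settles the
case $r=1$. It also gives
$\PP(L_{d'}>x)\sim2^{(\ell-2)\alpha}\phi(\log x)$, that is,
\[
\PP(W_{d'}>x)\sim2^{(\ell-2)\alpha}\phi(\log_2x).
\]
From here on the function $f$ in (\ref{rv}) is slowly varying, so the power
$u$ has no effect. Each further sheltered type gives $T_k$ and $W_k$ the tail
of $W_{k-1}$. Each further exposed type gives $T_k$ and $\log W_k$ the tail of
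$T_{k-1}$. Thus $\PP(T_N>n)\sim2^{(\ell-2)\alpha}\phi(\log_rn)$ for $r\ge2$.
\end{proof}

\begin{proof}[ of Theorem \ref{T_yaglom}]
Parts 4 and 5 have been proved, so let $r\ge1$. Events of $\PP$-probability
$O(n^{-\delta})$ are then negligible under $\PP_n$. Let $p'$ be the exposed
type in the last pair $\sR\sC$. The first $p'$ types contain $r-1$ such pairs,
so Theorem \ref{T_exact} gives
\begin{equation}\label{gone}
\PP(T_{p'}>n^{1/4})=o(\PP(T_N>n)).
\end{equation}

\emph{Parts 1 and 2.} Here $p'=p$. By Theorem \ref{T_exact},
$\log_rT_N/\log_rn\Rightarrow\Pi$ under $\PP_n$. By Lemma \ref{L_shelter} and
(\ref{dyadic}), for $j>p$ each of the ratios
\begin{equation}\label{ratios}
\frac{\log T_j}{\log T_N},\qquad\frac{\log\Lambda_j}{\log T_N},\qquad
\frac{\log\Lambda_j^+}{\log T_N}
\end{equation}
tends to $2^{j-N}$ in $\PP_n$-probability. Note that $J_n=\min\{j:T_j>n\}$. If
$r=1$, then $J_n\Rightarrow J$ jointly with $\log T_N/\log n$, because $\Pi$
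has no atoms. If $r\ge2$, then $\log T_N/\log n\to\infty$ in probability, and
so $\PP_n(J_n=p+1)\to1$. In both cases, the events
\[
A_j=\{T_{j-1}\le n/2,\ \Lambda_j\ge n^{1+\eps}\}\in\cG_{j-1},\qquad j>p,
\]
satisfy
$\lim_{\eps\downarrow0}\liminf_n\PP_n(J_n>p,\ A_{J_n}\text{ occurs})=1$.

On $A_j$, the particles counted by $\Lambda_j^+$ are born by time $n/2$. Given
$\cG_{j-1}$, they have independent descendants. By (\ref{mom}) and the
inequalities of Chebyshev and Markov, for any $\delta>0$,
\[
c\Lambda_jn^{k-j}\le Z_{nk}\le\Lambda_j^+n^{k-j+\delta},\qquad j\le k\le N,
\]
with conditional probability $1-O(n^{-\eps}+n^{-\delta})$. With (\ref{ratios})
this gives, in $\PP_n$-probability,
\[
\log Z_{nk}=(1+o(1))\big(2^{J_n-N}\log T_N+(k-J_n)\log n\big),\qquad k\ge J_n .
\]
Both parts follow.

\emph{Part 3.} Here $T_N\approx T_p\approx W_{p'}^u$ with $u=2^{p-p'-1}$. By
(\ref{rv}) and (\ref{gone}), the three events
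\[
\{T_N>n\},\qquad\{T_p>n\},\qquad\{T_{p'}\le n^{1/4},\ W_{p'}^u>n\}
\]
differ by events of probability $o(\PP(T_N>n))$. In particular
$\PP_n(J_n\le p)\to1$. The third event belongs to $\cF_{[n^{1/4}]}$, so
$\bS([n\,\cdot\,])/\sqrt n\Rightarrow\bB$ under $\PP_n$.

The types $p'+1,\dots,p$ are sheltered. So (i), (\ref{half}) and (\ref{gone})
give $\max_{t\le n}Y_p(t)=o(\sqrt n)$ in $\PP_n$-probability. On $\{T_p>n\}$,
(i) and (ii) apply on all of $[0,n]$ to every $k>p$. Induction on $k$ shows
that $Y_k([n\,\cdot\,])/\sqrt n\Rightarrow y_k$ on $[0,1]$, jointly in $k$. By
(i) we may replace $Y_k(n)$ by $\log^+Z_{nk}$.
\end{proof}

\end{document}
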